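\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Identifying fractional damping from one time trace\\ in an unknown medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the number, orders and coefficients of fractional damping terms in a wave equation from one scalar time trace. The medium, the spatial source and the sensor are unknown. For the multiterm Kelvin--Voigt and Zener laws we prove that every nonzero trace determines all parameters. When the damping also contains unknown powers of the elliptic operator, we prove the same for almost every source, and under an irrationality condition for every source with enough visible modes. The only family excluded is classical structural damping, for which uniqueness fails. We also determine which Kelvin--Voigt and Zener laws can be identified from a short observation interval.
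\end{abstract}

{\small\noindent{\bf Keywords:} inverse problems, fractionally damped wave equation, unknown medium\\
{\bf MSC 2020:} 35R30, 35R11, 35L10}

\section{Introduction}

Sound in tissue and seismic waves in rock lose energy at a rate that varies like a non-integer power of the frequency. A standard way to describe this is to relate stress and strain by a law with a sum of fractional time derivatives on either side \cite{Atanackovic}. The fractional Kelvin--Voigt and Zener laws are the simplest examples, and other models add fractional powers of the spatial operator. The parameters of such laws are hard to measure directly, and in imaging the medium and the source are usually unknown as well. We ask whether a single time trace still determines the damping.

This question was raised by Kaltenbacher and Rundell \cite{KR}. Their main uniqueness result, \cite[Theorem 3.1]{KR}, is stated for smooth sources and known powers $\beta_k$ of the spatial operator. To recover the $\beta_k$ they use two experiments, each driven by an exact eigenfunction with known eigenvalue \cite[Theorem 3.2]{KR}. They leave open the models in which several spatial powers share one time order. We prove the following results for a single experiment and nonsmooth sources.
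\begin{itemize}
\item Among models with all $\beta_k=1$, \emph{every nonzero trace} determines the model, together with the eigenvalues and amplitudes of the modes present in the trace (Theorem~\ref{thm:one}).
\item Let the $\beta_k$ be unknown and let one time order be rationally independent of $1$ and the others. Then every nonzero trace determines the equation of each mode present in it. For the models of \cite[Theorem 3.1]{KR}, two unknown modes then suffice to find all parameters (Theorem~\ref{thm:irr}).
\item For arbitrary orders, repeated ones included, almost every source determines all parameters, the $\beta_k$ among them. Only classical structural damping is excluded (Theorem~\ref{thm:gen}).
\end{itemize}
For the models called sectorial below, any observation interval $(0,T)$ suffices. For the others we use $(0,\infty)$.

Some such restrictions are necessary. Section~\ref{sec:non} shows that \cite[Theorem 3.1]{KR} does not hold in its stated generality, even for nonzero traces. It fails for structural damping, and on bounded time intervals it fails for Zener laws with equal leading orders. We do not use that theorem.

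Order recovery in an unknown medium has been studied more extensively for equations $\sum_jq_j\partial_t^{\alpha_j}u+\A u=r$. We refer to Jin and Kian \cite{JK}, Liu and Yamamoto \cite{LY} and, most recently, Ashurov and Shamuratov \cite{AS}. These works use asymptotic expansions whose leading coefficient must not vanish. For diffusion with one irrational order and a fixed operator, Ashurov and Yamamoto \cite{AY} allow an arbitrary unknown initial value. Gerges and Janno \cite{GJ} recover one time order and a multiterm power of a given Laplacian from the asymptotics of poles. In none of these equations does the damping act on $\A u$, which is what couples its parameters to the unknown eigenvalues. Chen et al.\ \cite{Chen} recover a Prony series relaxation kernel from two clusters of complex eigenvalues that are already assigned to their spatial modes. A time trace does not provide this assignment.

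Sections~\ref{sec:models} and \ref{sec:inverse} specify the models and the data. Section~\ref{sec:forward} contains the facts we need on the forward problem and its poles. The three uniqueness theorems are derived in Section~\ref{sec:unique}, and the counterexamples follow in Section~\ref{sec:non}.

\subsection{Models}\label{sec:models}

Let $\A$ be a positive definite selfadjoint operator with compact resolvent on a real Hilbert space. An example is $-c(x)^2\triangle$ on a bounded domain with Dirichlet conditions, in $L^2$ with weight $c^{-2}$. We write $\lambda_1<\lambda_2<\cdots$ for its distinct eigenvalues, $P_n$ for the eigenprojections and $\dot H^r$ for the scale of spaces with norms $\|\A^{r/2}\cdot\|$. With Caputo derivatives and zero initial data, consider
\begin{equation}\label{pde}
u_{tt}+\A u+\sum_{j=1}^Jd_j\partial_t^{2+\gamma_j}u+\sum_{k=1}^Nb_k\partial_t^{\alpha_k}\A^{\beta_k}u=\sigma(t)f,
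\end{equation}
where $J\ge0$, $N\ge1$ and
\begin{equation}\label{par}
b_k,d_j>0,\quad 0<\gamma_1<\dots<\gamma_J\le1,\quad
(\alpha_k,\beta_k)\in(0,1]\times(\tfrac12,1]\ \text{ distinct pairs}.
\end{equation}
The $\alpha_k$ may repeat, so this is the most general model formulated in \cite{KR}. We put $\alpha=\max_k\alpha_k$ and $\gamma=\gamma_J$, with $\gamma_0=0$ and $d_0=1$. A model is identified with its symbol
\[
\omega(s,\lambda)=s^2D(s)+\lambda+\sum_{k=1}^Nb_ks^{\alpha_k}\lambda^{\beta_k},
\qquad D(s)=1+\sum_{j=1}^Jd_js^{\gamma_j}.
\]
Thus $\omega=\tilde\omega$ means that $N$, $J$ and all $b_k,\alpha_k,\beta_k,d_j,\gamma_j$ agree, up to the numbering of terms. We abbreviate
\[
\omega_n(s)=\omega(s,\lambda_n),\qquad Q(s)=1+\sum_{k:\,\beta_k=1}b_ks^{\alpha_k}.
\]

A model is \emph{fractional} if some $\alpha_k$ or $\gamma_j$, $j\ge1$, is less than $1$, and \emph{classical} otherwise. A classical model with $J=0$ is \emph{viscous}. A viscous model with all $\beta_k<1$ is \emph{structurally damped}.

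All models are assumed to be well posed in the sense that, for some $c,s_0>0$ and $k_0\in\mathbb N$,
\begin{equation}\label{stab}
|\omega_n(s)|\ge c\,\lambda_n|s|^{-k_0}\qquad\text{for }\Re s\ge s_0\text{ and all }n.
\end{equation}
Lemma~\ref{lem:sector} verifies this in the usual cases. Set $(b_0,\alpha_0,\beta_0)=(1,0,1)$ and call $k\in\{0,\dots,N\}$ \emph{dominant} if it maximises $\rho_k=\beta_k/(2+\gamma-\alpha_k)$. The model is \emph{sectorial} if $\alpha_k\ge\gamma$ for all dominant $k$, with strict inequality for at least one of them. If all $\beta_k=1$, this means $\gamma<\alpha$. If $J=0$, it means that $\beta_k\ge1-\alpha_k/2$ for some $k\ge1$, which for $\alpha_k=1$ is the analyticity threshold of Chen and Triggiani \cite{CT}.

\subsection{The inverse problem}\label{sec:inverse}

An \emph{experiment} consists of a model $\omega$, an operator $\A$, a source $f\in\dot H^r$ and a sensor $B\in(\dot H^{r+2})^*$, for some $r\in\R$. For the Laplacian in up to three dimensions this allows $f\in L^2$ and $Bv=v(x_0)$. The regularity hypotheses of \cite[Theorem 3.1]{KR} imply ours. The \emph{trace} is $h=Bu$. By the Cauchy--Schwarz inequality, the amplitudes $a_n=BP_nf$ satisfy
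\begin{equation}\label{sum}
\sum_n|a_n|/\lambda_n<\infty .
\end{equation}
The mode $n$ is \emph{visible} if $a_n\neq0$. No sign or moment condition is imposed on the $a_n$.

We compare two experiments and mark the second by tildes. They share only the factor $\sigma\in L^1_{\rm loc}[0,\infty)$. Our assumption on the data is
\begin{equation}\label{data}
h=\tilde h\not\equiv0\ \text{ up to time }T>0,\quad\text{where $T=\infty$ or both models are sectorial.}
\end{equation}
Traces are extended by zero to $t<0$, and equality is meant in the sense of distributions on $(-\infty,T)$.

Excitation by an initial value $u_0\in\dot H^{r+2}$ is included, since $u-u_0$ then solves \eqref{pde} with $\sigma=1$ and $f=-\A u_0$. An unknown constant sound speed is included by writing $\A=c^2\A_0$.

\section{The forward problem}\label{sec:forward}

\subsection{Resolvent estimates}

By \eqref{stab}, the operator $\omega(s,\A)^{-1}:\dot H^r\to\dot H^{r+2}$ is holomorphic and polynomially bounded for $\Re s>s_0$. The solution of \eqref{pde} is the convolution of $\sigma$ with the inverse Laplace transform of $\omega(s,\A)^{-1}f$. Hence $h=\sigma*g$, where $g$ is a distribution supported in $[0,\infty)$ with Laplace transform
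\begin{equation}\label{H}
H(s)=\sum_n\frac{a_n}{\omega_n(s)} .
\end{equation}

\begin{lemma}\label{lem:sector}
Condition \eqref{stab} holds if $J=0$. It holds for the Zener model $J=N=\beta_1=1$, $\gamma_1=\alpha_1$, $d_1\le b_1$. It also holds for every sectorial model, and in that case there is $\delta>0$ such that
\[
|\omega(s,\lambda)|\ge\delta\lambda\qquad\text{for }\lambda\ge\lambda_1,\ |s|\ge1/\delta,\ |\arg s|\le\tfrac\pi2+\delta.
\]
\end{lemma}

\begin{proof}
Let $\Re s>0$. If $J=0$, all terms of $\omega/s$ have nonnegative real part, so $|\omega|\ge\lambda\Re s/|s|$. For the Zener model the same bound follows from $|Q|\ge1$ and
\[
\frac{\omega}{sQ}=\frac{d_1}{b_1}s+\Bigl(1-\frac{d_1}{b_1}\Bigr)\frac sQ+\frac\lambda s .
\]

Suppose that the last assertion fails. Put $m=2+\gamma$ and $\Lambda=d_J|s|^m+\sum_{k=0}^Nb_k|s|^{\alpha_k}\lambda^{\beta_k}\ge\lambda$. There is a sequence of pairs $(s,\lambda)$ with $|s|\to\infty$, $\arg s\to\theta\in[-\frac\pi2,\frac\pi2]$ and $\omega/\Lambda\to0$. Along a subsequence, the terms of $\Lambda$ divided by $\Lambda$ converge to numbers $t,t_0,\dots,t_N\ge0$ with sum $1$, and
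\begin{equation}\label{convex}
te^{2i\theta}+\sum_{k=0}^Nt_ke^{i(\alpha_k-\gamma)\theta}=0 .
\end{equation}
Clearly $\theta\ne0$ and some $t_k>0$. The vectors in the sum lie in an angle of opening $\pi/2$, so $t>0$ as well. Now $t_k/t$ is the limit of $(b_k/d_J)(\lambda^{\rho_k}/|s|)^{m-\alpha_k}$. It follows that $\lambda\to\infty$ and that $t_k>0$ exactly for the dominant $k$. Hence the imaginary part of the left side of \eqref{convex} is nonzero, with the sign of $\theta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:data}
Assumption \eqref{data} implies $H=\tilde H\not\equiv0$.
\end{lemma}

\begin{proof}
Since $h\not\equiv0$, we have $H\not\equiv0$ and $t_0=\inf\operatorname{supp}\sigma<T$. Titchmarsh's convolution theorem gives $g=\tilde g$ on $(-\infty,T-t_0)$, which settles the case $T=\infty$. For a sectorial model, Lemma~\ref{lem:sector} and \eqref{sum} show that $H$ is holomorphic and bounded on a shifted sector of half-angle greater than $\pi/2$. Deforming the Bromwich contour to its boundary shows that $g$ is real analytic on $(0,\infty)$. The same holds for $\tilde g$, so $g=\tilde g$ on $\R$.
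\end{proof}

\subsection{Poles of the resolvent}

Let $\Sf$ be the Riemann surface of $\log s$ and $\C_+=\{0<\arg s<\pi\}\subset\Sf$. A \emph{power sum} is a finite sum $\sum_\nu c_\nu s^\nu$ with real exponents. Its \emph{width} is the difference between its largest and smallest exponents, and widths add under multiplication. We use three classical facts.
\begin{enumerate}
\item[(F1)] For a nonzero power sum with $n$ terms and width $w$, the number of zeros in $|\arg s|\le Y$, counted with multiplicity, differs from $wY/\pi$ by at most $n$ \cite[Part III, Problem 206.2]{PS}.
\item[(F2)] A nonzero real power sum has no more positive zeros than its coefficient sequence has sign changes \cite[Part V, Problem 77]{PS}. In particular, any nonzero power sum has finitely many positive zeros.
\item[(F3)] If $\tau_1,\dots,\tau_r$ are rationally independent, the power sums with exponents in $\sum_i\mathbb Z\tau_i$ form the ring of Laurent polynomials in $x_i=s^{\tau_i}$. This is a unique factorisation domain whose units are the monomials; cf.\ Ritt \cite{Ritt}.
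\end{enumerate}

As $\lambda\to\infty$, $\omega(s,\lambda)/\lambda\to Q(s)$ locally uniformly on $\Sf$. So on a compact subset of $\{Q\ne0\}$ only finitely many $\omega_n$ have zeros, and the rest of the series \eqref{H} converges uniformly. Therefore $H$ continues meromorphically to $\{Q\ne0\}$, and an identity $H=\tilde H$ persists on all sheets of $\Sf$.

The next lemma extends \cite[Lemma 3.1]{KR}, which separates the poles when $J=0$ and all $\beta_k$ are equal.

\begin{lemma}\label{lem:poles}
\begin{enumerate}
\item[(a)] For $s\in\C_+$ we have $Q(s)\ne0$ and $\partial_\lambda\Im\omega(s,\lambda)>0$. In particular, different $\omega_n$ have no common zero in $\C_+$.
\item[(b)] For a fractional model, $\omega_n$ has no zero with $\arg s=\pi$. It has exactly one zero in $\C_+$, and this zero is simple. This remains true if $N=0$.
\item[(c)] For a classical model, $\omega_n$ has at most one zero in $\C_+$, counted with multiplicity. For large $n$ it has one if $J=1$ and none if $J=0$.
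\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $\Im s^{\alpha_k}>0$ for $k\ge1$.

(b) We have $\omega_n>0$ on $[0,\infty)$ and $\Im\omega_n>0$ on $\arg s=\pi$. Follow $\arg\omega_n$ around a large upper half disc. It is $0$ on the positive axis and reaches $(2+\gamma)\pi+o(1)$ at the end of the arc. Along the negative axis it must therefore stay in $(2\pi,3\pi)$, and it arrives at the origin with the value $2\pi$. The argument principle gives the claim.

(c) Here $\omega_n$ is a real polynomial of degree $2+J\le3$. If $J=1$ and all roots are real, they are negative with sum $-1/d_1$, which bounds their product $-\lambda_n/d_1$. If $J=0$, the discriminant is positive for large $n$ because $\beta_k>\frac12$.
\end{proof}

We call a mode \emph{oscillatory} if $\omega_n$ has a zero $p_n\in\C_+$. By Lemma~\ref{lem:poles}, the poles of $H$ in $\C_+$ are exactly the $p_n$ of the visible oscillatory modes, with residues $a_n/\omega_n'(p_n)$. If $H=\tilde H$, these modes of the two experiments are therefore in bijection. We give matched modes the same index, so that
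\begin{equation}\label{match}
\omega_n(p_n)=\tilde\omega_n(p_n)=0,\qquad \frac{a_n}{\omega_n'(p_n)}=\frac{\tilde a_n}{\tilde\omega_n'(p_n)} .
\end{equation}

\section{Uniqueness}\label{sec:unique}

Throughout this section the two experiments satisfy \eqref{data}, so that $H=\tilde H\not\equiv0$.

\subsection{Kelvin--Voigt and Zener laws}

Assume that all $\beta_k$ and $\tilde\beta_k$ equal $1$. Then
\[
H=\frac{F(\Psi)}{Q},\qquad \Psi=\frac{s^2D}{Q},\qquad F(w)=\sum_n\frac{a_n}{w+\lambda_n},
\]
where $F$ is meromorphic on $\C$ and not constant. We show that $D=\tilde D$, $Q=\tilde Q$ and $F=\tilde F$.

Let $M,\tilde M\le\infty$ be the numbers of visible modes. For visible $n$, every solution of $\Psi(s)=-\lambda_n$ is a pole of $H$. There is such a solution with $0<\arg s\le\pi$: in the fractional case take $p_n$, and in the classical case note that $\Psi$ is a real rational function with a pole at infinity. Hence $M<\infty$ exactly when $H$ has finitely many poles in $0<\arg s\le\pi$. So $M$ and $\tilde M$ are both finite or both infinite.

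\medskip\noindent{\bf Step 1.} It suffices to prove $\Psi=\tilde\Psi$ or $Q=\tilde Q$.\\
Write $F(w)=cw^m(1+O(w))$ at $w=0$, with $c\ne0$. As $s\to0+$ we have $H=cs^{2m}D^mQ^{-m-1}(1+O(s^2))$. Thus $c$ and $m$ are the same for both experiments, and
\begin{equation}\label{low}
D^mQ^{-m-1}=\tilde D^m\tilde Q^{-m-1}+O(s^2).
\end{equation}
If $\Psi=\tilde\Psi$, this gives $Q=\tilde Q+O(s^2)$. All exponents in $Q$ and $\tilde Q$ are at most $1$, so $Q=\tilde Q$. If $Q=\tilde Q$, then $F(\Psi)-F(0)=\tilde F(\tilde\Psi)-\tilde F(0)$. The leading terms give $D^l=\tilde D^l+O(s^2)$ for some $l\ge1$. Hence $D=\tilde D$, and then $F=\tilde F$.

\medskip\noindent{\bf Step 2.} Infinitely many visible modes.\\
The poles of $H$ accumulate at every pole of $\Psi$ on $\Sf$, and $H$ is meromorphic elsewhere. So $\Psi$ and $\tilde\Psi$ have the same set of poles. If one of these lies in $0\le\arg s\le\pi$, then $Q$ and $\tilde Q$ both vanish there. Taking imaginary parts shows that $Q=\tilde Q=1+bs$ for some $b$, and we are done.

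Otherwise neither model is viscous. Then all large modes are oscillatory, and $\Psi(p_n)=-\lambda_n$ forces $|p_n|\to\infty$. At infinity $\Psi$ is asymptotic to a positive multiple of $s^\kappa$, where $\kappa=2+\gamma-\alpha\in[1,3)$. Since $\Psi(p_n)<0$, we get $\arg p_n\to\pi/\kappa$. By \eqref{match} the same reasoning applies to $\tilde\Psi$ at the visible $p_n$. So $\tilde\kappa=\kappa$, and $\tilde\Psi/\Psi$ tends to some $c_0>0$ at infinity. Write
\[
\tilde\Psi-c_0\Psi=\frac{s^2V}{Q\tilde Q},\qquad V=\tilde DQ-c_0D\tilde Q .
\]
If $V=0$, evaluation at $s=0$ gives $c_0=1$, so $\Psi=\tilde\Psi$.

If $V\ne0$, let $v\ge0$ be its largest exponent. Then $\tilde\Psi-c_0\Psi$ is asymptotic to a nonzero real multiple of $s^\nu$, where $\nu=2+v-\alpha-\tilde\alpha\in[0,\kappa)$. It is real at the visible $p_n$, so $\sin(\nu\pi/\kappa)=0$ and $\nu=0$. Hence $\alpha=\tilde\alpha=1$ and $V$ is a nonzero constant. Then $Q$ and $\tilde Q$ have no common zero, so $\Psi$ and $\tilde\Psi$ have no poles. Every zero of $Q$ is therefore a zero of $D-Q$ of at least the same multiplicity. But $Q$ has width $1$, while the exponents of $D-Q$ lie in $(0,1]$. By (F1), $D=Q$. Likewise $\tilde D=\tilde Q$, and $\Psi=s^2=\tilde\Psi$.

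\medskip\noindent{\bf Step 3.} Finitely many visible modes: the denominator of $H$.\\
We work in the real ring (F3) whose exponents are generated by $1$ and the orders of both models. Divisors are normalised to have lowest term $1$. Let $G=\gcd(D,Q)$, $D=GD_0$ and $Q=GQ_0$. With sums and products taken over visible modes,
\[
H=\frac1G\sum_n\frac{a_n/\lambda_n}{L_n},\qquad L_n=Q_0+\frac{s^2D_0}{\lambda_n}.
\]
The $L_n$ are pairwise coprime, so the sum has reduced denominator $\prod L_n$. The reduced denominator of $H$ is thus $\Delta=G_1\prod L_n$ for some divisor $G_1$ of $G$. It is determined by $H$, so $\Delta=\tilde\Delta$. We rewrite this as
\begin{equation}\label{den}
W\,\Phi(1/\Psi)=\tilde W\,\tilde\Phi(1/\tilde\Psi),\qquad
W=G_1(s^2D_0)^M,\quad\Phi(x)=\prod_n\Bigl(x+\frac1{\lambda_n}\Bigr).
\end{equation}

\medskip\noindent{\bf Step 4.} The case $M=\tilde M<\infty$.\\
We count degrees in a logarithmic derivative, as in the proof of the Mason--Stothers theorem \cite{Stothers}. Let $\vartheta=s\,d/ds$. Since $G_1$ and $D_0$ divide $D$, and the factors $s^{2M}$ cancel,
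\[
R=D\tilde D\;\vartheta\log(W/\tilde W)
\]
is a power sum with only \emph{positive} exponents. As $s\to+\infty$, both $1/\Psi$ and $\vartheta(1/\Psi)$ are $O(s^{-1-\gamma})$, and $\Phi(0)\ne0$. So \eqref{den} gives
\[
R=O\bigl(s^{\gamma+\tilde\gamma-1-\min\{\gamma,\tilde\gamma\}}\bigr)=O(1).
\]
Hence $R=0$, and $W=\tilde W$ by the normalisation.

We now have $\Phi(1/\Psi)=\tilde\Phi(1/\tilde\Psi)$. Take $M$th roots and use $\Phi(x)^{1/M}=x+\text{const}+O(1/x)$ as $x\to+\infty$. This yields $1/\Psi-1/\tilde\Psi=k+O(s^2)$ as $s\to0+$, for some constant $k$. Equivalently,
\[
Q\tilde D-\tilde QD=ks^2D\tilde D+O(s^4).
\]
The exponents on the left are at most $2$. If $k\neq0$, the right side contains an exponent in $(2,3]$ unless $D=\tilde D=1$, and in that case the left side has no $s^2$ term. So $k=0$, the left side vanishes, and $\Psi=\tilde\Psi$.

\medskip\noindent{\bf Step 5.} The case $M\ne\tilde M$ does not occur.\\
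Suppose that $\tilde M<M<\infty$. The first experiment then has a visible mode that is not oscillatory. So its model is classical, $D\ne Q$, and $H$ has a pole with $\arg s=\pi$. By Lemma~\ref{lem:poles}(b), the second model is classical too. Write $Q=1+bs$ and $D=1+ds$ with $d\ge0$, and similarly with tildes.

Since $d\ne b$, $\Psi$ is not real on the positive imaginary axis, and $H$ has no pole there. This excludes $\tilde d=\tilde b$. So $G=\tilde G=1$, and $\Delta=\tilde\Delta$ reads
\begin{equation}\label{poly}
\prod\Bigl(1+bs+\frac{s^2(1+ds)}{\lambda_n}\Bigr)=\prod\Bigl(1+\tilde bs+\frac{s^2(1+\tilde ds)}{\tilde\lambda_n}\Bigr),
\end{equation}
with $M$ factors on the left and $\tilde M$ on the right. The degrees give $d=0<\tilde d$ and $2M=3\tilde M$. The coefficients of $s$ give $\tilde b=3b/2$. The coefficients of $s$ in \eqref{low} then give $m\tilde d=(m+1)b/2$, so $\tilde d>b/2$. Dividing \eqref{poly} by $s^{2M}$ and substituting $1/s=y-b/2$, we obtain
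\[
\prod\Bigl(y^2-\frac{b^2}4+\frac1{\lambda_n}\Bigr)
=\prod\Bigl(y^3+\Bigl(\frac1{\tilde\lambda_n}-\frac{3b^2}4\Bigr)y+\frac{b^3}4+\frac{\tilde d-b/2}{\tilde\lambda_n}\Bigr).
\]
The left side is even in $y$. On the right, the coefficient of $y^{2M-3}$ is the sum of the constant terms of the factors, which is positive. This is a contradiction.

\medskip
We have proved the following result.

\begin{theorem}\label{thm:one}
Let two experiments with all $\beta_k=1$ and all $\tilde\beta_k=1$ satisfy \eqref{data}. Then, with terms numbered by increasing order,
\[
N=\tilde N,\quad J=\tilde J,\quad \alpha_k=\tilde\alpha_k,\quad b_k=\tilde b_k,\quad\gamma_j=\tilde\gamma_j,\quad d_j=\tilde d_j\qquad\text{for all }k,j.
\]
The two experiments also have the same visible eigenvalues and the same amplitudes.
\end{theorem}

\begin{remark}
The theorem covers a smooth source supported away from a point sensor and from the boundary. There $B\A^jf=0$ for all $j\ge0$, so small time power expansions carry no information. If $\A=c^2\A_0$ and $\tilde\A=\tilde c^2\tilde\A_0$, and the lowest eigenvalues of $\A_0$ and $\tilde\A_0$ are equal and visible, we also get $c=\tilde c$.
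\end{remark}

\subsection{An irrational order}

We return to arbitrary unknown $\beta_k$ and $\tilde\beta_k$. Different modes may now share zeros outside $\C_+$, so their poles can cancel. Let $\mathcal E$ be the set consisting of $2$, the $\alpha_k$ and the $2+\gamma_j$ of the first model. Assume that
\begin{equation}\label{irr}
\text{some }\nu\in\mathcal E\setminus\{2\}\text{ is not a rational linear combination of }\mathcal E\setminus\{\nu\}.
\end{equation}
For a single damping term this says that $\alpha_1$ is irrational. No such condition is imposed on the second model. The first model is fractional, so each of its visible modes is matched as in \eqref{match}. Fix one such mode $n$.

\medskip\noindent{\bf Step 1.} Passing to several variables.\\
We use Bohr's lift of a Dirichlet series \cite{Bohr}. Take a $\mathbb Q$-basis of the span of $\mathcal E\setminus\{\nu\}$ that contains $1$, adjoin $\nu$, and extend it to a basis of the span of all time orders of both models. Divide this basis by a suitable multiple $q$ of $6$. We obtain rationally independent $\tau_1=1/q$, $\tau_2=\nu/q$, $\tau_3,\dots,\tau_r$ such that both symbols are Laurent polynomials in $x_i=s^{\tau_i}$. Moreover,
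\[
\omega_n=U+cx_2^q,\qquad c>0,\quad U\text{ independent of }x_2 .
\]

As before, the series \eqref{H} for $H$ and $\tilde H$ define meromorphic functions of $x$ on the connected set $\mathcal U=(\C\setminus\{0\})^r\setminus\{Q\tilde Q=0\}$. On the torus $|x_i|=\rho^{\tau_i}$, the monomial representing $s^\mu$ has modulus $\rho^\mu$. For small $\rho$ we therefore have $|\omega_m/\lambda_m-1|\le\frac12$ on this torus for all $m$, and likewise with tildes. So the torus lies in $\mathcal U$ and both functions are holomorphic near it. By Kronecker's theorem, the image of $\{|s|=\rho\}\subset\Sf$ is dense in the torus. Hence all Laurent coefficients of $H-\tilde H$ vanish there, and $H=\tilde H$ on $\mathcal U$.

\medskip\noindent{\bf Step 2.} Square factors.\\
Let $\mathfrak p$ be an irreducible complex factor of $\omega_n$ that vanishes at $x(p_n)$ or at $x(\bar p_n)$. By Lemma~\ref{lem:poles}(a), this point lies in $\mathcal U$ and all other terms of the two series are holomorphic near it. So the rational function
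\[
\frac{a_n}{\omega_n}-\frac{\tilde a_n}{\tilde\omega_n}=\frac{a_n\tilde\omega_n-\tilde a_n\omega_n}{\omega_n\tilde\omega_n}
\]
is bounded near this point. Its reduced denominator is then not divisible by $\mathfrak p$, because a polynomial coprime to $\mathfrak p$ is nonzero on a dense subset of $\{\mathfrak p=0\}$. The left side now shows that $\mathfrak p$ divides $\tilde\omega_n$. The right side then shows that $\mathfrak p^2$ divides $a_n\tilde\omega_n-\tilde a_n\omega_n$.

\medskip\noindent{\bf Step 3.} The product $E$ of the distinct factors $\mathfrak p$ has width at least $2$.\\
If $U$ has a simple zero on $\Sf$, it has an irreducible factor of multiplicity one. Eisenstein's criterion in the variable $x_2$ then shows that $\omega_n$ is irreducible, so $E=\omega_n$.

Otherwise, by Lemma~\ref{lem:poles}(b), $U$ is a polynomial in $s$. Thus $U=d(s+\xi)^e$ with $d,\xi>0$ and $e\in\{2,3\}$, and
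\[
\omega_n=d\prod_{\zeta^e=-c/d}\bigl(s+\xi-\zeta s^{\nu/e}\bigr).
\]
These factors are irreducible, again by Eisenstein's criterion, and have width at least $1$. A real $\zeta$ occurs only for $e=3$. It is then negative, and its factor has positive imaginary part on $\C_+$. So $p_n$ is a zero of a factor with nonreal $\zeta$, and $\bar p_n$ is a zero of the different factor with $\bar\zeta$. Both divide $E$.

\medskip
Thus $E^2$ has width at least $4$ and divides $a_n\tilde\omega_n-\tilde a_n\omega_n$, whose exponents lie in $[0,3]$. The latter must vanish. Its $s^2$ coefficient gives $a_n=\tilde a_n$, and hence $\omega_n=\tilde\omega_n$ and $\lambda_n=\tilde\lambda_n$. In particular the second model is fractional, so all of its visible modes are matched too. This proves the first part of the next theorem.

\begin{theorem}\label{thm:irr}
Let two experiments satisfy \eqref{data}, and let the first model satisfy \eqref{irr}. Then they have the same visible eigenvalues and amplitudes, and $\omega(\cdot,\lambda_n)=\tilde\omega(\cdot,\lambda_n)$ for every visible $n$. In particular, $J$, the $d_j$, the $\gamma_j$ and the set of orders $\alpha_k$ agree. Moreover, $\omega=\tilde\omega$ in each of the following cases:
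\begin{enumerate}
\item[(i)] more than $2N$ modes are visible;
\item[(ii)] the orders $\alpha_k$ are distinct within each model, and either two modes are visible or the powers $\beta_k=\tilde\beta_k$ are known.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the last assertion remains. The coefficient of $s^{\alpha_k}$ in $\omega-\tilde\omega$ is a power sum in $\lambda$ that vanishes at all visible eigenvalues. It has at most $N$ positive coefficients, hence at most $2N$ sign changes, and (F2) gives (i). In case (ii) it equals $b_k\lambda^{\beta_k}-\tilde b_k\lambda^{\tilde\beta_k}$, and the claim is immediate.
\end{proof}

\subsection{Almost every excitation}

We now drop \eqref{irr}. Fix a model $\omega$ that is not structurally damped, an operator $\A$, and a sensor $B$ for which $\mathcal I=\{n:BP_n\ne0\}$ is infinite. An interior point sensor has this property, since it is not bounded on $L^2$. We exclude the sources in the hyperplanes $\{a_n=0\}$, $n\in\mathcal I$.

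The idea is that a wrong model forces arbitrarily many linear relations on the amplitudes, while it has only finitely many parameters. Such dimension counts are familiar in identifiability theory; see Sontag \cite{Sontag}. Here \eqref{match} is used first to eliminate the infinitely many unknown eigenvalues and amplitudes.

In Steps 1--4 the model is not viscous, so the set $\mathcal O$ of oscillatory $n\in\mathcal I$ is cofinite in $\mathcal I$.

\medskip\noindent{\bf Step 1.} The exceptional set.\\
For given $\tilde N$ and $\tilde J$, the parameters allowed by \eqref{par} form a locally compact set $\Theta\subset\R^\ell$, where $\ell=3\tilde N+2\tilde J$. Let $\omega^\theta$ be the symbol with parameters $\theta\in\Theta$, and let $n\in\mathcal O$. By Lemma~\ref{lem:poles}(a), the equation $\Im\omega^\theta(p_n,\mu)=0$ has at most one solution $\mu=\mu_n(\theta)>0$. By the implicit function theorem, $\mu_n$ is defined on a relatively open subset of $\Theta$ and is locally the restriction of a real analytic function on $\R^\ell$. Put
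\[
K_n(s,\theta)=\frac1{\omega_n(s)}-\frac{\psi_n(\theta)}{\omega^\theta(s,\mu_n(\theta))},
\qquad\psi_n(\theta)=\frac{\partial_s\omega^\theta(p_n,\mu_n(\theta))}{\omega_n'(p_n)} .
\]

A \emph{test} consists of $\tilde N$, $\tilde J$, a finite set $I\subset\mathcal O$, integers $m_0,\dots,m_\ell\ge0$, and circles $C_0,\dots,C_\ell$ with rational centres and radii in the plane of $z=\log s$. There are countably many tests. For each of them consider the matrix
\[
\mathsf M(\theta)=\Bigl(\oint_{C_i}z^{m_i}K_n(e^z,\theta)\,dz\Bigr)_{0\le i\le\ell,\ n\in I}.
\]
Let $\Theta'$ be the relatively open set of $\theta$ for which the $\mu_n(\theta)$, $n\in I$, exist, no denominator vanishes on the circles, and $\mathsf M(\theta)$ has rank $\ell+1$. Define
\[
S=\{v\in\R^I:\ \mathsf M(\theta)v=0\text{ for some }\theta\in\Theta'\}.
\]

The real and imaginary parts of $\mathsf M(\theta)v=0$ form a real system of rank at least $\ell+1$. Near each point of $\Theta'$, it expresses $\ell+1$ coordinates of $v$ as smooth functions of $\theta$ and the other coordinates. These are $|I|-1$ variables in all. Hence $S$ is contained in a countable union $S'$ of compact Lebesgue null sets in $\R^I$.

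Let $\mathcal N\subset\dot H^r$ be the union of the excluded hyperplanes and, over all tests, the sets $\{f:(a_n)_{n\in I}\in S'\}$. Each map $f\mapsto(a_n)_{n\in I}$ is a continuous linear surjection. It is therefore open, and it maps nondegenerate Gaussian measures to absolutely continuous measures. So $\mathcal N$ is a meagre Borel set and is null for every nondegenerate Gaussian measure.

\medskip\noindent{\bf Step 2.} The relation forced by a second model.\\
Suppose that $f$ avoids the excluded hyperplanes and that \eqref{data} holds with $\tilde\omega=\omega^\theta\ne\omega$. We show that $f\in\mathcal N$.

Since $H$ has infinitely many poles in $\C_+$, the second model is not viscous. So it too has only finitely many non-oscillatory modes. By \eqref{match}, $\tilde\lambda_n=\mu_n(\theta)$ and $\tilde a_n=\psi_n(\theta)a_n$ for $n\in\mathcal O$. Dropping $\theta$ from the notation, we obtain
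\begin{equation}\label{relation}
\sum_{n\in\mathcal O}a_nK_n=R_0 ,
\end{equation}
where the rational function $R_0$ collects the non-oscillatory modes.

If $K_n\equiv0$, then $\tilde\omega_n=\psi_n\omega_n$, so $\psi_n=1$ and $\tilde\omega(\cdot,\lambda_n)=\omega(\cdot,\lambda_n)$. By (F2), this happens for only finitely many $n$.

\medskip\noindent{\bf Step 3.} The $K_n$ keep producing new poles.\\
Let $C=N+J+\tilde N+\tilde J+2$, $Y=6\pi C$ and $\Sigma=\{|\arg s|\le Y\}$. We claim that for every finite set $Z\subset\Sigma$ and all large $n\in\mathcal O$, $K_n$ has a pole in $\Sigma\setminus Z$.

Let $s_*\in Z$, and let $j\ge0$ be the order of vanishing of $s^2D$ at $s_*$. Then $\partial_s^j\omega(s_*,\lambda)$ is a power sum in $\lambda$ with nonzero constant term. By (F2), for large $n$ the order of $\omega_n$ at $s_*$ is at most $j$. Now $\omega_n$ has width $2+\gamma$ and $s^2D$ has width $\gamma$. So by (F1), $\omega_n$ has at least $2Y/\pi-2C=10C$ zeros in $\Sigma\setminus Z$, counted with multiplicity.

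Suppose that $K_n$ is regular at all of them. Then $\tilde\omega_n$ vanishes at each to the same order as $\omega_n$. Hence
\[
\tilde\omega_n-\psi_n\omega_n=\omega_n\tilde\omega_nK_n
\]
has at least $20C$ zeros in $\Sigma$. For large $n$ this is a nonzero power sum of width at most $3$, so it has at most $3Y/\pi+C=19C$ zeros there. This proves the claim.

\medskip\noindent{\bf Step 4.} Construction of a test.\\
Let $Z_0$ consist of the zeros of $Q\tilde Q$ and the poles of $R_0$ in $\Sigma$. For $i=0,\dots,\ell$, use Step 3 to choose $n_i\in\mathcal O$ and a pole $s^{(i)}\in\Sigma\setminus Z_i$ of $K_{n_i}$. Let $Z_{i+1}$ be $Z_i$ together with the poles of $K_{n_i}$ in $\Sigma$.

Let $I$ be the set of $n\in\mathcal O$ for which $K_n$ has a pole at some $s^{(i)}$. It is finite because $Q\tilde Q\ne0$ at these points. Choose a rational circle $C_i$ around $\log s^{(i)}$ whose closed disc contains no other zero of $\omega_n\tilde\omega_n$, $n\in I$. Choose $m_i$ such that the entry $\mathsf M_{i,n_i}$ is nonzero. By construction $\mathsf M_{i,n_j}=0$ for $j<i$, so $\mathsf M$ has rank $\ell+1$.

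By \eqref{relation}, $\sum_{n\in I}a_nK_n$ is regular at each $s^{(i)}$. Thus $\mathsf M(a_n)_{n\in I}=0$, and $f\in\mathcal N$.

\medskip\noindent{\bf Step 5.} Viscous models.\\
Here we let $\mathcal N$ be just the union of the excluded hyperplanes. Since the model is not structurally damped, $Q=1+b_*s$ with $b_*>0$. For large $\lambda$,
\[
\omega(s,\lambda)=(s+x(\lambda))(s+y(\lambda)),\qquad x(\lambda)\to1/b_*,\quad y(\lambda)\sim b_*\lambda .
\]
At either root $s=-\xi$ we have
\[
\lambda\partial_\lambda\omega=\lambda\partial_\lambda\omega-\omega=\xi\Bigl(\sum_k(1-\beta_k)b_k\lambda^{\beta_k}-\xi\Bigr).
\]
The sum either vanishes identically, or tends to infinity and is $o(\lambda)$. So this expression is nonzero for large $\lambda$, and $x$ and $y$ are eventually strictly monotone.

Renumber the visible eigenvalues increasingly, and put $x_n=x(\lambda_n)$ and $y_n=y(\lambda_n)$. With finitely many exceptions, the poles of the single-valued function $H$ are $-x_n$ and $-y_n$. Their residues are $c_n$ and $-c_n$, where $c_n=a_n/(y_n-x_n)\ne0$. By \eqref{sum}, $c_n\to0$.

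The second experiment must therefore have infinitely many visible modes. Only finitely many poles lie in $\C_+$, so its model is viscous. Poles accumulate at $-1/b_*$, so $\tilde Q=Q$. Hence the same description applies to it. By monotonicity there are integers $k,l$ with $x_n=\tilde x_{n+k}$ and $y_n=\tilde y_{n+l}$ for large $n$. The residues give $\tilde c_{n+k}=c_n=\tilde c_{n+l}$. A null sequence of nonzero numbers is not eventually periodic, so $k=l$. Therefore $\omega(\cdot,\lambda_n)=\tilde\omega(\cdot,\lambda_n)$ for large $n$, and (F2) gives $\omega=\tilde\omega$.

\medskip
Altogether we obtain the following result.

\begin{theorem}\label{thm:gen}
Fix a model $\omega$ that is not structurally damped, an operator $\A$, and a sensor $B\in(\dot H^{r+2})^*$ that is nonzero on infinitely many eigenspaces. There is a meagre set $\mathcal N\subset\dot H^r$, null for every nondegenerate Gaussian measure, with the following property. If $f\notin\mathcal N$, then every experiment $(\tilde\omega,\tilde\A,\tilde f,\tilde B)$ for which \eqref{data} holds satisfies, up to the numbering of terms,
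\[
N=\tilde N,\quad J=\tilde J,\quad\alpha_k=\tilde\alpha_k,\quad\beta_k=\tilde\beta_k,\quad b_k=\tilde b_k,\quad\gamma_j=\tilde\gamma_j,\quad d_j=\tilde d_j\qquad\text{for all }k,j.
\]
\end{theorem}

\begin{remark}
A Gaussian source in $L^2$ can be drawn without knowing the medium, and the competing source $\tilde f$ is arbitrary. For a fractional model, \eqref{match} and Lemma~\ref{lem:poles}(a) then show that the visible eigenvalues and amplitudes agree as well.
\end{remark}

\section{Non-uniqueness}\label{sec:non}

\subsection{Structural damping}

Consider $u_{tt}+\A u+b\A^{2/3}u_t=\sigma f$, where $\A=-4\triangle$ on $(0,\pi)^3$ with Dirichlet conditions, and let $Bv=v(1,1,1)$. The products of sines with wave numbers $(1,1,1)$, $(1,1,4)$ and $(2,2,4)$ have eigenvalues $12$, $72$ and $96$. None of them vanishes at the sensor. For
\[
b=7\cdot12^{-2/3}\qquad\text{and}\qquad\tilde b=27\cdot72^{-2/3}\ne b,
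\]
the identity
\[
\frac1{s^2+7s+12}+\frac{20}{s^2+28s+96}=\frac{21}{s^2+27s+72}
\]
has the form $H=\tilde H$. So two smooth sources produce the same nonzero trace for all times, with the same medium, sensor and power $\beta$, but with different coefficients.

This contradicts \cite[Theorem 3.1]{KR} as stated. The argument given there replaces all $\lambda_n$ by $\lambda_1$ for large $s$. The resulting error is in general of the same order as the terms that contain the $b_k$.

For structural damping, a generic choice of source does not help either.

\begin{proposition}
Let $\omega$ be structurally damped, with $\sum_kb_k\lambda_1^{\beta_k}>2\sqrt{\lambda_1}$. Let $\tilde\beta\in(\frac12,1)$ and let $\tilde b$ be sufficiently large. Then every trace of $(\omega,\A)$ is also a trace of the model $\tilde\omega=s^2+\tilde b\lambda^{\tilde\beta}s+\lambda$, for a suitable diagonal operator $\tilde\A$ on $\ell^2$.
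\end{proposition}

\begin{proof}
We have $\omega_n=(s+x_n)(s+y_n)$ with $0<x_n<y_n$, $x_n\to\infty$ and $x_n/y_n\to0$. With $c_n=a_n/(y_n-x_n)$, it follows from \eqref{sum} that
\[
H=\sum_nc_n\Bigl(\frac1{s+x_n}-\frac1{s+y_n}\Bigr),\qquad\sum_n|c_n|\Bigl(\frac1{x_n}+\frac1{y_n}\Bigr)<\infty .
\]
Take $\tilde b$ so large that $3\xi\le\tilde b(2\xi^2)^{\tilde\beta}$ for all $\xi\ge\min_nx_n$. For each such $\xi_0$, the intermediate value theorem gives a sequence with $\xi_{i+1}\ge2\xi_i$ and $\xi_i+\xi_{i+1}=\tilde b(\xi_i\xi_{i+1})^{\tilde\beta}$. By telescoping,
\[
\frac1{s+\xi_0}=\sum_{i\ge0}\frac{\xi_{i+1}-\xi_i}{\tilde\omega(s,\xi_i\xi_{i+1})},\qquad
\sum_{i\ge0}\frac{\xi_{i+1}-\xi_i}{\xi_i\xi_{i+1}}=\frac1{\xi_0}.
\]
Apply this to every $x_n$ and $y_n$. We get $H=\sum_m\tilde a_m/\tilde\omega(s,\mu_m)$ with $\mu_m\to\infty$ and $\sum_m|\tilde a_m|/\mu_m<\infty$. Now take $\tilde\A=\operatorname{diag}(\mu_m)$, $\tilde f_m=\operatorname{sign}(\tilde a_m)|\tilde a_m/\mu_m|^{1/2}$ and $\tilde Bv=\sum_m|\tilde f_m|\mu_mv_m$.
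\end{proof}

\subsection{Finite observation time}

Let all $\beta_k=1$. If $\gamma<\alpha$ in both models, Theorem~\ref{thm:one} allows any $T>0$. In contrast, any two models with $\gamma=\alpha$ can produce the same data on a bounded interval. The construction reverses the subordination of a viscoelastic equation to the undamped wave equation \cite[Chapter 4]{Pruss}.

\begin{proposition}
Let $\A=-\partial_x^2$ on $(0,L)$ with $u_x(0)=u(L)=0$, and let $Bv=v(0)$. Take any model satisfying \eqref{stab} with all $\beta_k=1$ and $\gamma=\alpha=\alpha_N$. Put $c=\sqrt{d_J/b_N}$ and let $T<cL$. Then there is $f\in\bigcap_r\dot H^r$ whose trace equals $\sigma*g_*$ up to time $T$, where
\[
g_*(t)=(4\pi t^3)^{-1/2}e^{-1/(4t)} .
\]
This trace does not depend on the model, and it is nonzero unless $\sigma=0$ on $(0,T)$.
\end{proposition}

\begin{proof}
Let $\phi=\sqrt\Psi$. For large $\Re z$ we have $\log\phi(e^z)=z+\log c+\varepsilon(z)$, where $\varepsilon$ and $\varepsilon'$ tend to zero uniformly as $\Re z\to\infty$. By the contraction principle, $\phi$ has a holomorphic inverse $s(w)=c^{-1}w(1+o(1))$ on a half plane $\Re w>w_0$, and this inverse is real for real $w$.

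For large $w_0$, the function $Q(s(w))e^{-\sqrt{s(w)}}$ decays faster than any power on this half plane. It is therefore the Laplace transform $\hat v$ of a real $v\in C^\infty(\R)$ that vanishes on $(-\infty,0]$ and has exponentially bounded derivatives. Choose $L'\in(T/c,L)$ and a smooth cutoff $\chi$ that equals $1$ on $[0,L']$ and $0$ near $L$. Then $f=\chi v'$ lies in every $\dot H^r$. The Green's function of $w^2+\A$ gives, as $w\to+\infty$,
\[
F(w^2)=\int_0^L\frac{\sinh w(L-x)}{w\cosh wL}\,f(x)\,dx=\hat v(w)+O(e^{-L'w}).
\]
Hence $H(s)=F(\phi(s)^2)/Q(s)=e^{-\sqrt s}+O(e^{-Ts})$ as $s\to+\infty$, and $e^{-\sqrt s}=\hat g_*(s)$.

A continuous, exponentially bounded function on $[0,\infty)$ whose Laplace transform is $O(e^{-Ts})$ as $s\to+\infty$ vanishes on $(0,T)$ \cite[Lemma A.2.1]{Simon}. Applying this to a sufficiently high antiderivative of $g-g_*$ shows that $g=g_*$ up to time $T$. The last assertion follows from Titchmarsh's theorem.
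\end{proof}

\begin{remark}
We leave two questions open. The first is whether, for a fractional model that violates \eqref{irr}, the conclusion of Theorem~\ref{thm:gen} holds for every source with infinitely many visible modes. The second is whether a bounded observation interval suffices for non-sectorial models with some $\beta_k<1$.
\end{remark}

\end{document}
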